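\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tP}{\widetilde{\mathbb{P}}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\n}{\hat{\mathcal{N}}}
\newcommand{\lin}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\mathrm{ad}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}

\begin{document}

\title{Quantum Jumps under Weak Measurements --\\ A Short Proof by Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
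\maketitle

\begin{abstract}
An observable $\N$ with finite, simple spectrum is monitored by non-demolition probes while a Hamiltonian of strength $\e$ slowly changes its value. By a theorem of Ballesteros, Crawford, Fraas, Fr\"ohlich and Schubnel, a maximum likelihood estimate of $\N$ tracks the state of the system and, on the time scale $\e^{-2}$, converges in law to a Markov chain. We give a short proof. A fictitious projective measurement of $\N$ changes the law of the observed data by only $O(\e^2)$. Inserting one after each sampling window therefore couples the estimate directly to the limiting chain. The argument also removes a logarithm from the bound on the state. Convergence in the Skorokhod topology, asserted in the original paper without restriction, turns out to fail for some three-level systems. We determine exactly when it holds, and show that it always holds if a new value of the estimate is accepted only after it has appeared twice in a row.
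\end{abstract}

\section{Introduction}

The value of an observable $\N$ of a quantum system can be learned from probes that interact with the system one after another and are then measured. A probe that gives the result $\xi$ changes the state according to
\begin{equation}\label{jump}
\rho\quad\mapsto\quad\frac{V_\xi^*\rho V_\xi}{\tr(V_\xi^*\rho V_\xi)} .
\end{equation}
Suppose that the operators $V_\xi$ commute with $\N$ and that the statistics of $\xi$ distinguish its eigenvalues. Iterating \eqref{jump} then drives the system to an eigenstate of $\N$ \cite{MK,BB}, and the eigenvalue can be estimated from the results \cite{BFFS}. If a weak Hamiltonian $\e H$ acts between the probes, the system no longer stays in one eigenstate. It jumps to another one after a time of order $\e^{-2}$.

For continuous measurements, the rates of these jumps were computed by Bauer, Bernard and Tilloy \cite{BBT}. Ballesteros, Crawford, Fraas, Fr\"ohlich and Schubnel \cite{BCFFS} treated probes arriving at Poisson times. They divide time into windows of length $T=\alpha|\log\e|$ and estimate $\N$ in each window by maximum likelihood. Their main result says that the rescaled sequence of estimates converges in law to the Markov chain with rates
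\begin{equation}\label{rates}
Q(a,b)=2\,|\bra{b}H\ket{a}|^2\,\Re\frac1{\lambda_{ab}},\qquad
\lambda_{ab}:=1-\int\overline{V_\xi(a)}\,V_\xi(b)\dd\mu(\xi),
\end{equation}
for eigenvalues $a\ne b$, and that the state is on average within $O(\e|\log\e|^{1/2})$ of the estimated eigenstate. Their proof combines perturbation theory for the averaged dynamics over times of order $\e^{-2}$, a third-order expansion of the conditioned dynamics, moment bounds for stopped sums, and a tightness argument. We know of no other proof for this model. The closest later work is by Benoist et al.\ \cite{BBCCNP}, who prove convergence of diffusive quantum trajectories in the Meyer--Zheng topology, again by an analysis of the averaged dynamics followed by tightness. Classical approximations of coarse-grained measurement records are also discussed in \cite{MRLG}.

Our proof needs none of these four ingredients. Imagine that $\N$ is measured projectively at the ends of all windows. The results of these measurements form an exact Markov chain, and its transition probabilities can be read off from first-order perturbation theory in a single window. Each fictitious measurement deletes interference terms from the law of the probe results. Such a term is the product of a factor depending on the past and a factor depending on the future. Under the reference measure the two factors are independent, and each has mean modulus $O(\e)$. There are $O(\e^{-2}/T)$ windows, so the law of the entire protocol changes by $O(1/T)$ in total variation. This gives a coupling in which, with high probability, the estimate \emph{equals} the limiting chain in every window in which the chain does not jump. The same estimates improve the bound on the state to $O(\e)$.

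Several of the ideas are borrowed. That decoherence allows one to insert projections is the principle behind consistent histories \cite{Griffiths,Brun}. The pairing of a state propagated forwards with an effect propagated backwards appears in \cite{GJM}, and inserting the projections one at a time is Lindeberg's replacement method. For $\e=0$, our Lemma~\ref{lem:dec} is a form of the Lyapunov estimates in \cite{CSR,BGP}. The error of the estimator is controlled by the classical Bhattacharyya bound.

One point in the original statement needs correction. The convergence in law in \cite[Theorem 2.3(a)]{BCFFS} is meant, according to the introduction and the proof, in the Skorokhod topology. \emph{In that sense it is false in general.} A window containing a jump from $a$ to $b$ holds a mixture of two samples, and the mixture may be best explained by a third value. The estimate then jumps twice in quick succession (Example~\ref{ex}). We prove all other assertions of \cite[Theorems 2.2 and 2.3]{BCFFS} under the original hypotheses, and we prove Skorokhod convergence in every case in which it is true.

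\subsection{Summary of contents}
Section~\ref{sec:main} contains the model and the statements, and Section~\ref{sec:proofs} the proofs. In Appendix~\ref{app:jump}, the condition for Skorokhod convergence is expressed through relative entropies. Appendix~\ref{app:not} lists the notation. No result of \cite{BCFFS} is used; references to it follow the arXiv version. Planck's constant $\hbar$ and the arrival rate of the probes are set to one.

\section{Main result}\label{sec:main}
\subsection{Setup and notation}
\subsubsection{Hilbert space and operators}\label{ss:H}
Let $\N$ and $H$ be self-adjoint operators on a Hilbert space of finite dimension $d\geq2$. The spectrum $\Sigma$ of $\N$ will be assumed simple. For $a\in\Sigma$, let $\ket a$ be a unit eigenvector and $P_a=\ket a\bra a$. We write $X_{ab}=\bra aX\ket b$, and $\mathcal PX=\sum_aX_{aa}P_a$ for the diagonal part of $X$. The operator norm is $\|\cdot\|$ and the Hilbert--Schmidt norm is $\|\cdot\|_2$.

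\subsubsection{Probe measurements}\label{ss:probe}
The results $\xi$ lie in a probability space $(\mathcal X,\mu)$. The operators $V_\xi=\sum_aV_\xi(a)P_a$ depend measurably on $\xi$, and each $f(\xi|a):=|V_\xi(a)|^2$ is the density, with respect to $\mu$, of a probability measure $\mu_a$. We set
\begin{equation}\label{gap}
g:=1-\max_{a\ne b}\int|V_\xi(a)V_\xi(b)|\dd\mu(\xi).
\end{equation}
Thus $\Re\lambda_{ab}\geq g$ for $a\neq b$.

\subsubsection{Time evolution}\label{ss:time}
A \emph{protocol} is a sequence $(t_j,\xi_j)_{j\geq1}$ of measurement times and results. Under the reference measure $\PP$, with expectation $\E$, the times form a Poisson process of rate one, and the results are drawn independently from $\mu$. The parts of the protocol in disjoint time intervals are independent, and for integrable $\phi$,
\begin{equation}\label{poisson}
\E\prod_{s<t_j\le t}\phi(\xi_j)=\exp\Big[-(t-s)\Big(1-\int\phi\dd\mu\Big)\Big].
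\end{equation}
If $t_k<\dots<t_l$ are the measurement times in $(s,t]$, the propagator is
\[
K^{(t,s)}:=e^{-i\e(t-t_l)H}\,V_{\xi_l}^*\,e^{-i\e(t_l-t_{l-1})H}\cdots V_{\xi_k}^*\,e^{-i\e(t_k-s)H}.
\]
If there are none, it is $e^{-i\e(t-s)H}$. We have
\begin{equation}\label{norm}
K^{(t,s)}=K^{(t,u)}K^{(u,s)}\quad(s\le u\le t),\qquad \E\big[K^{(t,s)*}K^{(t,s)}\big]=\one,
\end{equation}
where the second identity follows by integrating out the results one at a time.

Fix an initial density matrix $\rho$. The physical law $\PP^\e_\rho$ of the protocol up to time $t$ has density $\tr(K^{(t,0)}\rho K^{(t,0)*})$ with respect to $\PP$. These laws are consistent by \eqref{norm}, and $\E_\rho^\e$ denotes the expectation. The posterior state is
\[
\rho_t:=\frac{K^{(t,0)}\rho K^{(t,0)*}}{\tr(K^{(t,0)}\rho K^{(t,0)*})}.
\]
Let $\Phi(X)=\int V_\xi^*XV_\xi\dd\mu(\xi)$, $\ad_H X=[H,X]$ and $\lin_\e=-i\e\,\ad_H+\Phi-1$. Summing over the number of measurements produces the Dyson series of $e^{t\lin_\e}$:
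\begin{multline}\label{lind}
\E\big[K^{(t,0)}\rho K^{(t,0)*}\big]\\
=\sum_{k\geq0}e^{-t}\int_{0<t_1<\dots<t_k<t}e^{-i\e(t-t_k)\ad_H}\Phi\cdots\Phi\, e^{-i\e t_1\ad_H}\rho\dd t_1\cdots\dd t_k=e^{t\lin_\e}\rho .
\end{multline}

\subsubsection{Maximum likelihood estimator}\label{ss:mle}
Given $T>0$, let $\n_t$ be a point $a\in\Sigma$ that maximizes $\prod_{t<t_j\le t+T}f(\xi_j|a)$. Ties are broken by a fixed measurable rule applied to the data in the window $(t,t+T]$. Put
\[
h:=\e^2T,\qquad M_j:=\n_{jT},\qquad Y^\e_s:=M_{\lfloor s/h\rfloor}.
\]
The process $Y^\e_s$ is called $\mathcal M_{\e^{-2}s}$ in \cite{BCFFS}. It is constant on the \emph{cells} $[jh,(j+1)h)$, which are the windows in rescaled time.

\subsection{Statement of the result}
The hypotheses, in force throughout, are those of \cite{BCFFS}.

\begin{assumption}
The eigenvalues of $\N$ are simple, and $\mu_a\ne\mu_b$ for $a\ne b$.
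\end{assumption}

By the equality case of the Cauchy--Schwarz inequality, $g>0$. Define $Q(a,b)$ by \eqref{rates} for $a\neq b$, and let $Q(a,a)=-\sum_{b\ne a}Q(a,b)$. This matrix is symmetric. Let $Y$ be the right-continuous Markov chain on $\Sigma$ with generator $Q$ and initial law $\pi_\rho(a)=\rho_{aa}$.

\begin{theorem}\label{thm:mean}
For all $s\geq0$ and $a\in\Sigma$,
\[
\lim_{\e\to0}\,\bra a\,e^{\e^{-2}s\lin_\e}\rho\,\ket a=(e^{sQ}\pi_\rho)(a).
\]
\end{theorem}

From now on we fix a horizon $S>0$ and take
\begin{equation}\label{T}
T=\alpha|\log\e|,\qquad\alpha\geq\alpha_0:=2/g,\qquad\text{so that}\quad e^{-gT}\le\e^2 .
\end{equation}
All estimates are for sufficiently small $\e$. Constants $C$, and those implicit in $O(\cdot)$, depend only on $d$, $\|H\|$, $g$, $\alpha$, and on $S$ where a horizon is involved. We often use that $\e T^k\to0$ for every $k$.

\begin{theorem}\label{thm:main}
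Let the protocol have law $\PP^\e_\rho$.
\begin{enumerate}[(a)]
\item There is a coupling of $Y^\e$ and $Y$ such that, with probability at least $1-C/|\log\e|$, the two processes coincide on every cell that meets $[0,S]$ and contains no jump of $Y$. In particular, $Y^\e$ converges in law to $Y$, both in the sense of finite-dimensional distributions and in $L^1[0,S]$.
\item For all $t\geq T$,
\[
\E^\e_\rho\big[\|\rho_t-P_{\n_t}\|_2\big]\le C\e .
\]
\end{enumerate}
\end{theorem}

Convergence in the Skorokhod space $\mathbb D[0,S]$, with its usual ($J_1$) topology \cite{Billingsley}, depends also on the cells that do contain a jump. Call $(a,b)$ a \emph{possible jump} if $Y$ jumps from $a$ to $b$ before time $S$ with positive probability. For such a pair, and with $K=K^{(T,0)}$, let
\begin{equation}\label{r}
r_\e(a,b):=\frac{\E\big[|K_{ba}|^2;\ \n_0\notin\{a,b\}\big]}{\E|K_{ba}|^2}.
\end{equation}
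This is the probability that a single window reports a third value, given that the system enters it in $\ket a$ and is found in $\ket b$ at its end. The denominator is positive by Lemma~\ref{lem:window} below.

\begin{theorem}\label{thm:sk}
\leavevmode
\begin{enumerate}[(a)]
\item $Y^\e$ converges in law to $Y$ in $\mathbb D[0,S]$ if and only if $r_\e(a,b)\to0$ for every possible jump. In particular, it converges if $d=2$.
\item Let $M'_0=M_0$. For $j\geq1$, let $M'_j=M_j$ if $M_j=M_{j-1}$, and $M'_j=M'_{j-1}$ otherwise. Then $s\mapsto M'_{\lfloor s/h\rfloor}$ always converges in law to $Y$ in $\mathbb D[0,S]$.
\item Suppose that all relative entropies $I(a|b):=\int\log\frac{f(\xi|a)}{f(\xi|b)}\dd\mu_a(\xi)$ are finite. For a possible jump $(a,b)$, we have $r_\e(a,b)\to0$ if and only if
\begin{equation}\label{crit}
\frac{I(a|c)}{I(a|b)}+\frac{I(b|c)}{I(b|a)}\geq1\qquad\text{for all }c\notin\{a,b\}.
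\end{equation}
\end{enumerate}
\end{theorem}

\begin{example}\label{ex}
Let $\Sigma=\{1,2,3\}$ and let $\mu$ be uniform on $\mathcal X=\{0,1\}$. Take $V_\xi(a)\geq0$ such that $\mu_1,\mu_2,\mu_3$ are the Bernoulli laws with parameters $\frac14,\frac34,\frac12$. Let $H=\ket1\bra2+\ket2\bra1$ and $\rho=P_1$. Then $(1,2)$ is a possible jump, and
\[
I(1|2)=I(2|1)=\tfrac12\log3,\qquad I(1|3)=I(2|3)=\tfrac34\log3-\log2 .
\]
The left side of \eqref{crit} is $3-4\log2/\log3<1$. Skorokhod convergence therefore fails for every $\alpha\geq\alpha_0$. The reason is that a window with a jump near its middle contains about as many zeros as ones and reports the value $3$, which $Y$ never takes. The resulting jumps at two consecutive multiples of $h$ are among the terms set aside without an estimate in the tightness proof of \cite[Sect.~3.4]{BCFFS}.
\end{example}

\subsection{Plan of the proof}
There are three lemmas. Lemma~\ref{lem:dec} shows that off-diagonal matrix elements have mean modulus $O(\e)$, whether they are propagated forwards or backwards in time. Lemma~\ref{lem:insert} uses this to insert the projective measurements, which turns the model into a classical hidden Markov chain. Lemma~\ref{lem:window} computes the transition matrix of the hidden chain and shows that the estimator reads its value correctly when it does not move. In the last two lemmas the error is $O(\e^2)$ per window, so a union bound over the windows gives the coupling.

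\section{Proofs of Theorems \ref{thm:mean}, \ref{thm:main} and \ref{thm:sk}}\label{sec:proofs}

\subsection{Decoherence along a protocol}

\begin{lemma}\label{lem:dec}
Let $K=K^{(t,s)}$ with $t-s\geq T$. For every matrix $X\geq0$ and all $a\ne b$,
\[
\E|(KXK^*)_{ab}|\le C\e\tr X,\qquad \E|(K^*XK)_{ab}|\le C\e\tr X .
\]
\end{lemma}

\begin{proof}
We may take $s=0$. Let $X_u=K^{(u,0)}XK^{(u,0)*}$. Between measurements, $(X_u)_{ab}$ has derivative $-i\e[H,X_u]_{ab}$. At a measurement it is multiplied by $\phi(\xi)=\overline{V_\xi(a)}V_\xi(b)$. Hence
\[
(X_t)_{ab}=X_{ab}\prod_{0<t_j\le t}\phi(\xi_j)-i\e\int_0^t[H,X_u]_{ab}\prod_{u<t_j\le t}\phi(\xi_j)\dd u .
\]
The two factors in the integrand are independent. The first has modulus at most $2\|H\|\tr X_u$, and $\E\tr X_u=\tr X$ by \eqref{norm}. The second has mean modulus at most $e^{-g(t-u)}$, by \eqref{gap} and \eqref{poisson}. Therefore
\[
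\E|(X_t)_{ab}|\le\big(e^{-gt}+2\e\|H\|/g\big)\tr X,
\]
and \eqref{T} gives the first bound. The operator $K^*$ is the propagator of the protocol reflected by $u\mapsto t-u$, with $(H,V_\xi)$ replaced by $(-H,V_\xi^*)$. The reflection preserves the law of the protocol, and the replacement preserves $g$ and $\|H\|$. So the second bound follows from the first.
\end{proof}

\subsection{Comparison with a hidden Markov chain}\label{ss:hidden}
Fix $n\geq1$, and let $K_j=K^{((j+1)T,jT)}$ and $L_j=K^{(nT,jT)}$. By \eqref{norm},
\[
p(a,b):=\E|(K_0)_{ba}|^2
\]
is a stochastic matrix. We define a joint law $\tP$ for the protocol up to time $nT$ and a sequence $Z=(Z_0,\dots,Z_n)\in\Sigma^{n+1}$ by the density
\begin{equation}\label{hidden}
\rho_{z_0z_0}\prod_{j=0}^{n-1}\big|(K_j)_{z_{j+1}z_j}\big|^2
\end{equation}
with respect to $\PP$ times counting measure. It describes the experiment in which $\N$ is measured at each time $jT$, with result $Z_j$. The windows are independent under $\PP$. Hence, under $\tP$, the sequence $Z$ is a Markov chain with initial law $\pi_\rho$ and transition matrix $p$. Given $Z$, the protocol in a window with $(Z_j,Z_{j+1})=(a,b)$ has density $|(K_j)_{ba}|^2/p(a,b)$.

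Define positive matrices by $R_0=\rho$ and $R_{j+1}=K_j(\mathcal PR_j)K_j^*$. Then $\E\tr R_j=1$, and $(R_n)_{cc}$ is the sum of \eqref{hidden} over all $z$ with $z_n=c$.

\begin{lemma}\label{lem:insert}
We have
\begin{equation}\label{tv}
\sum_c\E\big|(L_0\rho L_0^*)_{cc}-(R_n)_{cc}\big|\le C(\e+n\e^2).
\end{equation}
In particular, the laws of the protocol up to time $nT$ under $\PP_\rho^\e$ and $\tP$ differ by at most $C(\e+n\e^2)$ in total variation.
\end{lemma}

\begin{proof}
Since $L_{j+1}R_{j+1}L_{j+1}^*=L_j(\mathcal PR_j)L_j^*$ and $L_n=\one$, telescoping gives
\[
(L_0\rho L_0^*-R_n)_{cc}=\sum_{j=0}^{n-1}\big(L_j(R_j-\mathcal PR_j)L_j^*\big)_{cc}
=\sum_{j=0}^{n-1}\sum_{a\ne b}(L_j^*P_cL_j)_{ba}\,(R_j)_{ab}.
\]
The factor $(L_j^*P_cL_j)_{ba}$ depends on the protocol after time $jT$, and $(R_j)_{ab}$ on the protocol up to that time, so they are independent. By Lemma~\ref{lem:dec}, the first has mean modulus at most $C\e$. For $j\geq1$ so does the second, by the same lemma applied conditionally with $X=\mathcal PR_{j-1}$. For $j=0$ we use $|\rho_{ab}|\le1$. This proves \eqref{tv}. The two laws of the protocol have densities $\tr(L_0\rho L_0^*)$ and $\tr R_n$, which gives the last assertion.
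\end{proof}

\subsection{Perturbation theory in one window}\label{ss:window}

\begin{lemma}\label{lem:window}
Let $K=K^{(T,0)}$. Then
\begin{align}
\E\big[|K_{aa}|^2;\ \n_0\ne a\big]&=O(\e^2)\qquad\text{for all }a,\label{read}\\
p&=\one+hQ+O(\e^2).\label{golden}
\end{align}
\end{lemma}

\begin{proof}
Let $D^{(t,s)}=\prod_{s<t_j\le t}V_{\xi_j}^*$ be the diagonal propagator obtained for $\e=0$, and let $D=D^{(T,0)}$. Integrating the derivative of the continuous function $u\mapsto D^{(t,u)}K^{(u,0)}$ gives
\begin{equation}\label{duhamel}
K^{(t,0)}=D^{(t,0)}-i\e\int_0^tD^{(t,u)}HK^{(u,0)}\dd u .
\end{equation}
We use the $L^2$ norm $(\E\|X\|_2^2)^{1/2}$. By \eqref{norm}, $K^{(u,0)}$ has norm $\sqrt d$, and left multiplication by $D^{(t,u)}$ preserves the norm of any matrix determined by the protocol up to time $u$. So $K^{(t,0)}-D^{(t,0)}$ has norm $O(\e t)$. Substituting this into the integral in \eqref{duhamel}, we obtain, for all $a$ and $b$,
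\begin{equation}\label{first}
K_{ba}=\delta_{ab}D_{aa}-i\e H_{ba}\Psi+O_{L^2}(\e^2T^2),
\end{equation}
where
\[
\Psi:=\int_0^T\psi_u\dd u,\qquad\psi_u:=D^{(T,u)}_{bb}D^{(u,0)}_{aa},\qquad\E|\psi_u|^2=1 .
\]

First let $a=b$. Then $K_{aa}=(1-i\e TH_{aa})D_{aa}+O_{L^2}(\e^2T^2)$. The likelihood of $a$ is $|D_{aa}|^2$, so $|D_{aa}|\le|D_{cc}|$ on the event $\n_0=c$. Consequently
\[
\E\big[|D_{aa}|^2;\ \n_0\ne a\big]\le\sum_{c\ne a}\E|D_{aa}D_{cc}|\le d\,e^{-gT}\le d\,\e^2,
\]
and \eqref{read} follows.

Now let $a\ne b$. By \eqref{first}, uniformly over events $E$,
\begin{equation}\label{event}
\E\big[|K_{ba}|^2;E\big]=\e^2|H_{ba}|^2\,\E\big[|\Psi|^2;E\big]+O(\e^3T^3).
\end{equation}
For $0\le v\le u$, the products $\psi_u$ and $\psi_{u-v}$ differ only in the factors from $(u-v,u]$. Thus \eqref{poisson} gives $\E[\psi_u\overline{\psi_{u-v}}]=e^{-\lambda_{ab}v}$, and
\begin{equation}\label{Psi}
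\E|\Psi|^2=2\Re\int_0^T\!\!\int_0^ue^{-\lambda_{ab}v}\dd v\dd u=2T\Re\frac1{\lambda_{ab}}+O(1).
\end{equation}
This proves \eqref{golden} off the diagonal. The diagonal entries follow because the rows of $p$ and of $\one+hQ$ sum to one.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mean} and of part (a) of Theorem \ref{thm:main}}\label{ss:coupling}
Take $n=\lfloor S/h\rfloor+1$, so that $\e+n\e^2=O(1/T)$. The lemmas give three facts.
\begin{enumerate}[(i)]
\item The laws of $M=(M_0,\dots,M_{n-1})$ under $\PP^\e_\rho$ and $\tP$ differ by $O(1/T)$ in total variation. This follows from Lemma~\ref{lem:insert}.
\item The laws of $Z$ and $(Y_{jh})_{j\le n}$ differ by $O(1/T)$ in total variation. Indeed, these Markov chains have the same initial law, and $p=e^{hQ}+O(\e^2)$ by \eqref{golden}. They can therefore be coupled with a probability $O(\e^2)$ of separating at each step.
\item $\tP(Z_j=Z_{j+1}\ne M_j\text{ for some }j<n)=O(1/T)$, by \eqref{read} and a union bound.
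\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Draw $(\widetilde M,Z)$ from the law of $(M,Z)$ under $\tP$. Given $\widetilde M$, draw $M$ from a maximal coupling of the laws in (i). Given $Z$, draw $(Y_{jh})_{j\le n}$ from a maximal coupling of the laws in (ii), and then draw the rest of $Y$ from its conditional law. We condition only on variables with finitely many values, and $M$ and $Y$ have the required laws. By (i)--(iii), the event
\[
G:=\{M=\widetilde M\}\cap\{Z_j=Y_{jh}\text{ for all }j\le n\}\cap\{M_j=Z_j\text{ whenever }Z_j=Z_{j+1}\}
\]
has probability $1-O(1/T)$. On $G$, the processes $Y^\e$ and $Y$ coincide on every cell $j<n$ in whose closure $Y$ does not jump. Almost surely $Y$ has no jump at a multiple of $h$, so the first assertion is proved.

The cell containing a given time contains a jump with probability $O(h)$. This gives convergence of finite-dimensional distributions. The cells $j<n$ containing a jump have expected total length $O(h)$. This gives convergence in $L^1[0,S]$.
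\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
The case $s=0$ is trivial, so take $S=s>0$. By \eqref{lind}, \eqref{tv} and (ii),
\[
(e^{nT\lin_\e}\rho)_{aa}=\tP(Z_n=a)+O(1/T)=\Pr(Y_{nh}=a)+O(1/T).
\]
The right side tends to $(e^{sQ}\pi_\rho)(a)$. For every state $\omega$ we have $(\lin_\e\omega)_{aa}=-i\e[H,\omega]_{aa}=O(\e)$. Hence replacing $nT$ by $\e^{-2}s$ changes the left side by $O(\e T)$.
\end{proof}

\subsection{Proof of part (b) of Theorem \ref{thm:main}}
\begin{proof}
Consider the windows just before and just after $t$. Put
\[
A=K^{(t,t-T)},\quad m=\n_{t-T},\qquad B=K^{(t+T,t)},\quad m'=\n_t .
\]
Under $\PP$, the pairs $(A,m)$ and $(B,m')$ are independent copies of $(K^{(T,0)},\n_0)$. Summing the bounds of Lemma~\ref{lem:window} over matrix elements gives
\begin{equation}\label{leak}
\E\|(\one-P_m)A\|_2^2\le Ch,\qquad\E\|B(\one-P_{m'})\|_2^2\le Ch .
\end{equation}
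Since $\rho_t$ is a state,
\begin{equation}\label{three}
\|\rho_t-P_{m'}\|_2\le\sum_{a\ne b}|(\rho_t)_{ab}|+2\big(1-(\rho_t)_{mm}\big)+\sqrt2\cdot 1_{\{m\ne m'\}} .
\end{equation}
For the first term, $\E_\rho^\e|(\rho_t)_{ab}|=\E|(K^{(t,0)}\rho K^{(t,0)*})_{ab}|\le C\e$ by Lemma~\ref{lem:dec}. For the other two, we average over the protocol up to time $t-T$. This produces a state $\bar\rho$, and $\bar\rho\le\one$. Therefore
\begin{align*}
\E^\e_\rho\big[1-(\rho_t)_{mm}\big]&=\E\tr\big((\one-P_m)A\bar\rho A^*\big)\le\E\|(\one-P_m)A\|_2^2\le Ch,\\
\PP^\e_\rho(m\ne m')&=\E\big[\tr(BA\bar\rho A^*B^*);\,m\ne m'\big]\le\E\big[\|BA\|_2^2;\,m\ne m'\big].
\end{align*}
If $m\ne m'$, then $BA=B(\one-P_{m'})A+BP_{m'}(\one-P_m)A$, so
\[
\|BA\|_2^2\le2\|B(\one-P_{m'})\|_2^2\,\|A\|_2^2+2\|B\|_2^2\,\|(\one-P_m)A\|_2^2 .
\]
The right side has mean $O(h)$, by independence, \eqref{leak} and $\E\|A\|_2^2=\E\|B\|_2^2=d$. Thus \eqref{three} has $\PP_\rho^\e$-expectation $O(\e+h)=O(\e)$, uniformly in $t\geq T$.
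\end{proof}

\subsection{Proof of parts (a) and (b) of Theorem \ref{thm:sk}}
\begin{proof}
We use the coupling of Subsection~\ref{ss:coupling}. Let $G'$ be the part of $G$ on which the jump times of $Y$ in $[0,S+h]$ are more than $3h$ away from each other, from $0$ and from $S$. Then $\Pr(G')\to1$. On $G'$, if $Y$ jumps from $a$ to $b$ in cell $j<n$, then
\[
(M_{j-2},\dots,M_{j+2})=(a,a,M_j,b,b).
\]
Whatever $M_j$ is, $M'$ passes directly from $a$ to $b$, at index $j+1$ or $j+2$. So on $[0,S]$ the path $M'_{\lfloor s/h\rfloor}$ is the path of $Y$ with each jump moved by at most $2h$. A piecewise linear change of time shows that their Skorokhod distance is at most $2h$. This proves (b).

Call a step $Z_j\ne Z_{j+1}$ \emph{misread} if $\widetilde M_j\notin\{Z_j,Z_{j+1}\}$. Given $Z$, a step from $a$ to $b$ is misread with probability $r_\e(a,b)$, by the description of $\tP$ after \eqref{hidden}. On $G'$, all steps are almost surely possible jumps. Hence the probability that $G'$ occurs and some step is misread is at most
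\[
\sum_{(a,b)\text{ possible}}n\,p(a,b)\,r_\e(a,b)\le C\sum_{(a,b)\text{ possible}}r_\e(a,b).
\]
If $G'$ occurs and no step is misread, then $Y^\e$ is $Y$ with each jump moved by at most $h$. This proves that the condition in (a) is sufficient.

Conversely, assume convergence in $\mathbb D[0,S]$. Let $q>0$ be the probability that $Y$ makes the possible jump $(a,b)$ before time $S$. Then $Z$ makes this step with probability at least $q-o(1)$. On $G'$, a misread step gives $Y^\e$ two jumps at distance $h$. Let $F_\delta$ be the set of $\Sigma$-valued paths with two jumps at distance at most $\delta$. This set is closed, since the terms of a convergent sequence of $\Sigma$-valued paths eventually differ from the limit only by changes of time that tend to the identity. By the portmanteau theorem,
\[
q\,\limsup_{\e\to0}r_\e(a,b)\le\limsup_{\e\to0}\Pr(Y^\e\in F_\delta)\le\Pr(Y\in F_\delta).
\]
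The right side tends to zero with $\delta$.
\end{proof}

\appendix
\section{The window containing a jump}\label{app:jump}

\begin{proof}[Proof of Theorem \ref{thm:sk}(c)]
Fix a possible jump $(a,b)$, so that $H_{ba}\neq0$. Let $E=\{\n_0\notin\{a,b\}\}$, and keep the notation of Subsection~\ref{ss:window}. For $0<\theta<1$, under the probability measure $|\psi_{\theta T}|^2\dd\PP$ the results have law $\mu_a$ up to time $\theta T$ and law $\mu_b$ in the rest of the window. By the law of large numbers, for every $c\in\Sigma$,
\[
\frac1T\log\frac{|\psi_{\theta T}|^2}{|D_{cc}|^2}\longrightarrow\ell_c(\theta):=\theta I(a|c)+(1-\theta)I(b|c)
\]
in probability under these measures. The estimator $\n_0$ minimizes the left side over $c$.

For $c\notin\{a,b\}$, let $\Delta_c=\ell_c-\min(\ell_a,\ell_b)$. This function is positive at $0$ and $1$. It is affine on either side of the point $\theta_*$ defined by
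\[
\theta_*I(a|b)=(1-\theta_*)I(b|a),
\]
at which $\ell_b=\ell_a$. So $\Delta_c$ has at most two zeros, and it takes negative values if and only if $\ell_c(\theta_*)/\ell_a(\theta_*)<1$. This ratio is the left side of \eqref{crit}. The open set
\[
\Theta:=\{\theta\in(0,1):\Delta_c(\theta)<0\text{ for some }c\notin\{a,b\}\}
\]
is thus empty exactly when \eqref{crit} holds. We show that $r_\e(a,b)$ tends to its Lebesgue measure $|\Theta|$.

If $\theta$ is not one of the finitely many zeros of the $\Delta_c$, the law of large numbers above gives $\E\big[|1_E-1_\Theta(\theta)|\,|\psi_{\theta T}|^2\big]\to0$. By the Cauchy--Schwarz inequality, for each fixed $v\geq0$,
\[
\E\big[\psi_{\theta T}\overline{\psi_{\theta T-v}};E\big]\longrightarrow1_\Theta(\theta)\,e^{-\lambda_{ab}v}.
\]
The left side has modulus at most $\E|\psi_{\theta T}\psi_{\theta T-v}|\le e^{-gv}$. Dominated convergence yields
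\[
\frac1T\,\E\big[|\Psi|^2;E\big]=2\Re\int_0^1\!\!\int_0^{\theta T}\E\big[\psi_{\theta T}\overline{\psi_{\theta T-v}};E\big]\dd v\dd\theta\longrightarrow2\,|\Theta|\Re\frac1{\lambda_{ab}} .
\]
Together with \eqref{event} and \eqref{Psi}, this gives $r_\e(a,b)\to|\Theta|$.
\end{proof}

\section{Notation index}\label{app:not}
\begin{tabular}{p{7cm}l}
$Q$, $\lambda_{ab}$ & Eq.~\eqref{rates}\\
$\Sigma$, $d$, $P_a$, $\mathcal P$ & Subsection~\ref{ss:H}\\
$V_\xi$, $f$, $\mu_a$, $g$ & Subsection~\ref{ss:probe}\\
$\PP$, $K^{(t,s)}$, $\PP^\e_\rho$, $\rho_t$, $\lin_\e$ & Subsection~\ref{ss:time}\\
$\n_t$, $h$, $M_j$, $Y^\e$ & Subsection~\ref{ss:mle}\\
$T$, $r_\e$ & Eqs.~\eqref{T} and \eqref{r}\\
$\tP$, $Z$, $p$, $K_j$, $L_j$, $R_j$ & Subsection~\ref{ss:hidden}\\
$D$, $\psi_u$, $\Psi$ & Subsection~\ref{ss:window}
\end{tabular}

\end{document}
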